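# A commuting replica field and Sanders' theorem on Hadamard states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders proved that the commutation relations and the Hadamard condition on the two-point function force all other truncated $n$-point functions to be smooth. The microlocal spectrum condition follows. We give a simpler proof. By Good's formula, the truncated $n$-point function is an ordinary moment of a sum of $n$ copies of the field, weighted by the $n$-th roots of unity. We observe that for $n\ge3$ this sum is a *commuting* field. Smoothness then follows from the Cauchy–Schwarz inequality and the definition of the wave front set. The same argument determines exactly which two-point functions force smoothness.

## 1. Statement and background

Sanders' thesis [S1] contains several independent results. We take as its main theorem the first general theorem announced in its abstract: the commutation relations and the Hadamard condition fix the singularity structure of all $n$-point distributions [S1, Propositions 3.1.13 and 3.1.14]. We do not treat its results on relative Cauchy evolution or the Reeh–Schlieder property.

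### Setting

Let $M$ be a smooth manifold with a fixed smooth positive density, and let $\mathcal A$ be a unital $*$-algebra. Let $\Phi:C_c^\infty(M;\mathbb C)\to\mathcal A$ be linear, with
$$
\Phi(f)^*=\Phi(\bar f),\qquad [\Phi(f),\Phi(g)]=iE(f,g)\,1,
$$
where $E(f,g)$ is a scalar. Let $\omega$ be a state on $\mathcal A$ such that each
$$
\omega_n(f_1,\dots,f_n)=\omega(\Phi(f_1)\cdots\Phi(f_n))
$$
is a distribution on $M^n$. The truncated distributions $\omega_n^T$ are defined by
$$
\omega_n(f_1,\dots,f_n)=\sum_{\pi}\prod_{B\in\pi}\omega^T_{|B|}(f_B).\tag{1}
$$
Here $\pi$ runs over the partitions of $\{1,\dots,n\}$, and $f_B$ lists the $f_i$ with $i\in B$ in increasing order of $i$.

We recall the definition of the wave front set [H, §8.1]. In a chart, a point $(z,\eta)$ with $\eta\ne0$ lies outside $WF(u)$ if there are a neighbourhood $U$ of $z$ and an open cone $V\ni\eta$ with the following property: for every $\varphi\in C_c^\infty(U)$, the Fourier transform $\widehat{\varphi u}(k)=u(\varphi e^{-ik\cdot x})$ decays rapidly in $V$.

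**Theorem 1.** *Assume:*

> **(H)** *There is no $(x,k)$ with $k\neq0$ for which both $(x,-k;x,k)$ and $(x,k;x,-k)$ lie in $WF(\omega_2)$.*

*Then:*

1. *$\omega_n^T$ is smooth for every $n\ne2$, and $\omega_2-\omega_2^T$ is smooth.*
2. *If $(x_1,k_1;\dots;x_n,k_n)\in WF(\omega_n)$, there are disjoint pairs $i<j$ such that $(x_i,k_i;x_j,k_j)\in WF(\omega_2)$ for each pair, and $k_l=0$ for each unpaired index $l$.*

The statement in the thesis is the following special case. Let $M$ be a globally hyperbolic spacetime and $K=\Box+m^2+\xi R$. Let $E$ be the advanced-minus-retarded fundamental solution of $K$, and suppose that $\Phi(Kf)=0$ for all $f$.

Write $N^\pm$ for the nonzero future- and past-directed null covectors. Write $(x,k)\sim(y,l)$ if $k$ and $l$ are cotangent to one null geodesic and are parallel transports of each other along it, allowing $(x,k)=(y,l)$. Following Radzikowski [R], $\omega$ is *Hadamard* if $WF(\omega_2)$ equals
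$$
\mathcal C=\{(x,-k;y,l):\ k,l\in N^+,\ (x,k)\sim(y,l)\}.
$$

The *microlocal spectrum condition* [BFK] requires each $(x_1,k_1;\dots;x_n,k_n)\in WF(\omega_n)$ to arise from a finite graph on $\{1,\dots,n\}$ as follows. Each edge $i<j$ is a piecewise smooth curve from $x_i$ to $x_j$ carrying a parallel, future-directed causal covector field $q$. It contributes $-q(x_i)$ at $i$ and $q(x_j)$ at $j$. Each $k_i$ is the sum of the contributions at $i$. (The thesis numbers the arguments in the reverse order.)

**Corollary 2 (Sanders [S1]).** *Suppose a state of the Klein–Gordon field, not necessarily quasi-free, is Hadamard on a neighbourhood of a Cauchy surface. Then on all of $M$ it satisfies the microlocal spectrum condition, $\omega_n^T$ is smooth for $n\neq2$, and $WF(\omega_2^T)=WF(\omega_2)=\mathcal C$.*

### Earlier proofs

Brunetti, Fredenhagen and Köhler [BFK] proved the microlocal spectrum condition for quasi-free Hadamard states. Hollands and Ruan [HR] treated smoothness of the $\omega_n^T$ as an additional condition on a Hadamard state. The thesis shows that both properties are automatic, by two inductions in which singular covectors are commuted past one another.

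The simplest earlier proof that I know is Sanders' second one [S2, Theorem 4.2], which needs no field equation. Fewster [F, §5.7] adapts the result to Green-hyperbolic operators. The wave front set hypotheses of both papers imply (H). The proof in [S2] has three stages.

- An induction over partitions shows that $\omega_n^T$ is symmetric for $n\ge3$.
- The wave front set calculus of Hilbert-space-valued distributions [SVW] restricts the first and last covectors of points of $WF(\omega_n)$.
- This restriction is transferred from $\omega_n$ to $\omega_n^T$ through the recursion (1), using wave front sets of tensor products. Symmetry then makes every covector vanish.

### What is new

We replace these three stages by one substitution, $\Psi=\sum_r\zeta^r\Phi_r$. The resulting proof of smoothness has no induction, no vector-valued distributions and no wave front set calculus. It also explains the exception $n=2$: among the integers $n\ge2$, only for $n=2$ do the squares of the $n$-th roots of unity have a nonzero sum.

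Two ingredients are borrowed. The idea of moving a field to either end of a product and then using positivity is Sanders'. Identity (3) below is Good's formula for cumulants [G1, G2]; see [L] for its noncommutative form and [JM] for its use with replicas in statistical mechanics. We include its short proof.

To my knowledge, the new points are the observation that Good's field commutes, its use to prove Sanders' theorem through inequality (4), and the necessary and sufficient condition in Theorem 3. No result of [S1] or [S2] is used.

## 2. Proof of Theorem 1

Fix $n\ne2$ and put $\zeta=e^{2\pi i/n}$. On the algebraic tensor power $\mathcal A^{\otimes n}$ take the product state $\rho=\omega^{\otimes n}$. Let $\Phi_r$ be the copy of $\Phi$ in the $r$-th factor, and set
$$
\Psi(f)=\sum_{r=1}^n\zeta^r\,\Phi_r(f).
$$

**Step 1: two identities.** Different copies commute. Hence, for $n\geq 3$,
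$$
[\Psi(f),\Psi(g)]=\Big(\sum_{r=1}^n\zeta^{2r}\Big)\,iE(f,g)\,1=0.\tag{2}
$$
We also have
$$
\rho\big(\Psi(f_1)\cdots\Psi(f_n)\big)
=\sum_\pi\prod_{B\in\pi}\Big(\sum_{r=1}^n\zeta^{r|B|}\Big)\omega^T_{|B|}(f_B)
=n\,\omega_n^T(f_1,\dots,f_n).\tag{3}
$$
For the first equality, expand the product by assigning a copy $r$ to each index. The expectation factorises over the copies, and we apply (1) within each copy. This gives a sum over all partitions $\pi$, with a copy $r$ chosen freely for each block $B$ and weighted by $\zeta^{r|B|}$. The second equality holds because $\sum_r\zeta^{r|B|}=0$ unless $|B|=n$.

**Step 2: Cauchy–Schwarz.** Define the seminorms
$$
\|X\|=\rho(X^*X)^{1/2},\qquad a(f)=\omega_2(\bar f,f)^{1/2}.
$$
The triangle inequality gives $\|\Psi(f)\|\le n\,a(f)$ and $\|\Psi(f)^*\|\le n\,a(\bar f)$.

For any index $j$, let $X_j=\prod_{i\ne j}\Psi(f_i)$, with $X_1=1$ if $n=1$. By (2) and (3),
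$$
n\,\omega_n^T(f_1,\dots,f_n)=\rho\big(X_j\Psi(f_j)\big)=\rho\big(\Psi(f_j)X_j\big).
$$
Apply $|\rho(XY)|\le\|X^*\|\,\|Y\|$ to both expressions. With $R_j=\max\{\|X_j\|,\|X_j^*\|\}$, we obtain
$$
\boxed{\ |\omega_n^T(f_1,\dots,f_n)|\le R_j\,\min\{a(f_j),\,a(\bar f_j)\}.\ }\tag{4}
$$

**Step 3: plane waves.** For a real cutoff $\chi$ supported in a chart, write $\chi_k=\chi e^{-ik\cdot x}$. Then $\overline{\chi_k}=\chi_{-k}$, and $a(\chi_k)^2$ is the Fourier transform of $(\chi\otimes\chi)\omega_2$ at $(-k,k)$.

Fix $x\in M$. By (H), each direction has a conic neighbourhood in which $a(\chi_k)$ or $a(\chi_{-k})$ decays rapidly, for all $\chi$ supported close enough to $x$. Finitely many of these cones cover the unit sphere. So there is one real $\chi$ with $\chi(x)\neq0$ and
$$
\min\{a(\chi_k),a(\chi_{-k})\}=O(|k|^{-N})\quad\text{for every }N.\tag{5}
$$

Given $(x_1,\dots,x_n)\in M^n$, choose such a cutoff $\chi^i$ at each $x_i$, and put $f_i=\chi^i_{k_i}$ in (4). The left side becomes the modulus of the Fourier transform of $(\chi^1\otimes\dots\otimes\chi^n)\omega_n^T$ at $\mathbf k=(k_1,\dots,k_n)$.

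Each $R_j$ grows at most polynomially in $|\mathbf k|$. Indeed, $\|X_j\|^2$ and $\|X_j^*\|^2$ are finite linear combinations of products of the $\omega_m$ evaluated on the $f_i$ and $\bar f_i$, and these values are Fourier transforms of fixed compactly supported distributions.

For each $\mathbf k$, choose $j$ with $|k_j|\ge|\mathbf k|/\sqrt n$. Then (4) and (5) give rapid decay in $|\mathbf k|$. Hence $\omega_n^T$ is smooth near $(x_1,\dots,x_n)$. The case $n=1$ shows that $\omega_2-\omega_2^T=\omega_1^T\otimes\omega_1^T$ is smooth too. This proves part 1.

Part 2 is read off from (1). In each term, every factor is smooth except for factors $\omega_2^T(x_i,x_j)$ with $i<j$, and $WF(\omega_2^T)=WF(\omega_2)$. Now use the standard bound $WF(u\otimes v)\subset(WF(u)\cup0)\times(WF(v)\cup0)$, where $0$ is the zero section [H, Theorem 8.2.9]. ∎

## 3. Proof of Corollary 2

Suppose first that $WF(\omega_2)=\mathcal C$ on all of $M$. Then (H) holds, since $k$ and $-k$ cannot both be future-directed. Part 1 of Theorem 1 gives the assertions about $\omega_n^T$. Part 2 gives the graph required by the microlocal spectrum condition: its edges are the null geodesic segments, possibly constant, that join the paired points.

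It remains to recall that the Hadamard condition spreads from a neighbourhood $W$ of a Cauchy surface to all of $M$. This classical fact concerns only the two-point function and goes back to [FSW]. For completeness we give the usual microlocal argument (compare [SVW, Proposition 6.1]). It uses two results of Duistermaat and Hörmander [DH, §§6.1, 6.5; see also R], both of which the thesis also uses.

- **Propagation.** Suppose $u$ is annihilated by $K$ in each variable and $(x,k;y,l)\in WF(u)$. Then each nonzero entry is null, and replacing it by a $\sim$-equivalent entry gives another point of $WF(u)$.
- **The commutator.** $WF(E)=\mathcal C\cup(-\mathcal C)$.

Let $(y,-l;y,l)\in WF(\omega_2)$. Then $l$ is null, and we can slide both entries along their null geodesic into $W$. The Hadamard condition there shows that $l\in N^+$.

Thus, for cutoffs $\chi$ of small support, $a(\chi_l)$ decays rapidly near every nonzero covector outside $N^+$. By Cauchy–Schwarz,
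$$
|\omega_2(\chi_k,\chi'_l)|\le a(\chi_{-k})\,a(\chi'_l),
$$
and both factors are polynomially bounded. It follows that
$$
WF(\omega_2)\subset(N^-\cup0)\times(N^+\cup0).
$$
The transpose $\omega_2^t$ obeys the same bound with the signs exchanged, so the two wave front sets are disjoint. Since $\omega_2-\omega_2^t=iE$, their union is $\mathcal C\cup(-\mathcal C)$. Therefore $WF(\omega_2)=\mathcal C$. ∎

This completes the proof of Sanders' theorem. The rest of the paper draws further consequences from the same argument.

## 4. The exact hypothesis

Let $w$ be a distribution on $M^2$ with $w(\bar f,f)\ge0$ for all $f$. A *realisation* of $w$ is a triple $(\mathcal A,\Phi,\omega)$ as in the general setting of Section 1, with $\omega_2=w$. We use the standard existence of quasi-free states [AS]: setting $\omega_2^T=w$ and all other $\omega_n^T=0$ defines a state on the universal $*$-algebra with commutator $iE=w-w^t$.

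With $a(f)=w(\bar f,f)^{1/2}$, put
$$
p(f)^2=\inf_{f=g+h}\big(a(g)^2+a(\bar h)^2\big).
$$
As a quotient of a Hilbert seminorm, $p$ is a Hilbert seminorm. It satisfies $p\le a$ and $p(\bar f)=p(f)$. By polarisation, $p(f)^2=P(\bar f,f)$ for a symmetric bilinear form $P$. Since $|P(f,g)|\le a(f)a(g)$, the Schwartz kernel theorem makes $P$ a distribution on $M^2$. It is the parallel sum of $w$ and $w^t$, a construction introduced for matrices in [AD].

**Theorem 3.** *The following are equivalent.*

1. *$P$ is smooth.*
2. *In every realisation of $w$, all $\omega_n^T$ with $n\ne2$ are smooth.*
3. *In every realisation of $w$, $\omega_4^T$ is smooth.*

*Proof.* (1 ⇒ 2). Inequality (4) was proved without (H), and $R_j$ does not depend on $f_j$. Write $f_j=g+h$, apply (4) to each summand, and take the infimum. This gives
$$
|\omega_n^T(f_1,\dots,f_n)|\le\sqrt2\,R_j\,p(f_j).\tag{6}
$$
If $P$ is smooth, then $p(\chi_k)^2=P(\chi_{-k},\chi_k)$ decays rapidly. Step 3 applies with this fact in place of (5).

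(2 ⇒ 3) is immediate.

(3 ⇒ 1). The distributions $w+P$ and $w-P$ are of positive type and have the same antisymmetric part as $w$. They therefore define two quasi-free states on the same algebra. The average $\omega$ of these states realises $w$, and its odd $n$-point functions vanish. By (1),
$$
\omega_4^T(f_1,f_2,f_3,f_4)=P_{12}P_{34}+P_{13}P_{24}+P_{14}P_{23},
\qquad P_{ij}=P(f_i,f_j).\tag{7}
$$
By assumption this distribution is smooth. If $P\ne0$, symmetry lets us choose $h$ with $P(h,h)\ne0$. Then
$$
\begin{aligned}
\omega_4^T(\cdot,h,h,h)&=3P(h,h)\,P(\cdot,h),\\
\omega_4^T(\cdot,\cdot,h,h)&=P(h,h)\,P+2\,P(\cdot,h)\otimes P(\cdot,h).
\end{aligned}
$$
The first line shows that $P(\cdot,h)$ is smooth. The second then shows that $P$ is smooth. ∎

If $w$ solves the Klein–Gordon equation in each variable, so does $P$, because $p(Kf)\le a(Kf)=0$. Theorem 3 therefore also holds within the class of Klein–Gordon fields.

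Formulas (6) and (7) also show that $P=0$ if and only if every realisation of $w$ is quasi-free. Compare Kay's theorem [K] that a sufficiently regular state with the two-point function of a pure quasi-free state is that state.

## 5. Other fields

The proof in Section 2 also covers multi-component fields and even states of Fermi fields, which are treated in [S2, F].

**Several components.** Let the test functions be sections of a finite-rank bundle with a complex conjugation. Define wave front sets as unions over components. Steps 1 and 2 are unchanged. In Step 3, multiply each $\chi^i_{k_i}$ by an element of a real local frame.

**Anticommutation relations.** Suppose the anticommutator of two fields is a scalar and $\omega$ is even. Insert the usual permutation signs in (1), and use the product state on the graded tensor power. Different copies now anticommute, so (2) becomes $\{\Psi(f),\Psi(g)\}=0$. Only even blocks contribute to (3), and even blocks can be reordered without a sign. Hence (3) holds with the same signs as (1) in its middle expression. Moving $\Psi(f_j)$ to either end costs at most a sign, so (4) and Step 3 are unchanged.

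## References

[AD] W. N. Anderson and R. J. Duffin, Series and parallel addition of matrices, *J. Math. Anal. Appl.* 26 (1969), 576–594.

[AS] H. Araki and M. Shiraishi, On quasifree states of the canonical commutation relations (I), *Publ. RIMS* 7 (1971/72), 105–120.

[BFK] R. Brunetti, K. Fredenhagen and M. Köhler, The microlocal spectrum condition and Wick polynomials of free fields on curved spacetimes, *Commun. Math. Phys.* 180 (1996), 633–652.

[DH] J. J. Duistermaat and L. Hörmander, Fourier integral operators II, *Acta Math.* 128 (1972), 183–269.

[F] C. J. Fewster, Hadamard states for decomposable Green-hyperbolic operators, arXiv:2503.12537.

[FSW] S. A. Fulling, M. Sweeny and R. M. Wald, Singularity structure of the two-point function in quantum field theory in curved spacetime, *Commun. Math. Phys.* 63 (1978), 257–264.

[G1] I. J. Good, A new formula for cumulants, *Math. Proc. Cambridge Philos. Soc.* 78 (1975), 333–337.

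[G2] I. J. Good, A new formula for $k$-statistics, *Ann. Statist.* 5 (1977), 224–228.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.

[HR] S. Hollands and W. Ruan, The state space of perturbative quantum field theory in curved spacetimes, *Ann. Henri Poincaré* 3 (2002), 635–657.

[JM] A. Jaffe and D. Moser, Replica condensation and tree decay, arXiv:0706.2147.

[K] B. S. Kay, Sufficient conditions for quasifree states and an improved uniqueness theorem for quantum fields on space-times with horizons, *J. Math. Phys.* 34 (1993), 4519–4539.

[L] F. Lehner, Cumulants in noncommutative probability theory I, *Math. Z.* 248 (2004), 67–100; arXiv:math/0210442.

[R] M. J. Radzikowski, Micro-local approach to the Hadamard condition in quantum field theory on curved space-time, *Commun. Math. Phys.* 179 (1996), 529–553.

[S1] J. A. Sanders, *Aspects of locally covariant quantum field theory*, PhD thesis, University of York, 2008; arXiv:0809.4828.

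[S2] K. Sanders, Equivalence of the (generalised) Hadamard and microlocal spectrum condition for (generalised) free fields in curved spacetime, *Commun. Math. Phys.* 295 (2010), 485–501; arXiv:0903.1021.

[SVW] A. Strohmaier, R. Verch and M. Wollenberg, Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh–Schlieder theorems, *J. Math. Phys.* 43 (2002), 5514–5530.
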